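# Nonlinear shrinkage of large-dimensional covariance matrices at the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear shrinkage tries to reproduce the best covariance matrix estimator that can be built from the sample eigenvectors. Ledoit and Wolf (2012) showed that an asymptotic version of this target can be estimated consistently. Later work obtained rates under regularity conditions on the spectrum. We determine the optimal rate when no such conditions are imposed. Suppose that the dimension is comparable to the sample size $n$, that their ratio stays away from one, and that the data have bounded moments. We construct an explicit estimator whose mean squared Frobenius distance to the finite-sample optimal estimator is at most $C/n$, uniformly over all population covariance matrices with eigenvalues in a fixed compact subinterval of $(0,\infty)$. The bound has no logarithmic or $n^\varepsilon$ factor, and no estimator improves on its order. Both results extend to the precision matrix when the dimension is below the sample size.

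*Key words and phrases.* Large-dimensional asymptotics, minimax rate, nonlinear shrinkage, rotation equivariance.

## 1. Introduction

When the number of variables $p$ is comparable to the number of observations $n$, the eigenvalues of the sample covariance matrix are too dispersed. If nothing is known about the population eigenvectors, a natural remedy is to keep the sample eigenvectors and correct the eigenvalues. Under Frobenius loss, the ideal correction assigns to each sample eigenvector the true variance in its direction. These variances are unobservable, so the question is how closely they can be recovered.

Ledoit and Péché (2011) expressed their limiting behavior through the solution of the Marčenko–Pastur equation. Ledoit and Wolf (2012) turned this oracle formula into a *bona fide* estimator and proved that its distance to the oracle tends to zero. Ledoit and Wolf (2015, 2020, 2022) later covered the case $p>n$ and simplified the computation. These are consistency results, and they assume that the population spectrum has a limit.

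The closest quantitative work that we know of is by Lin and Pan (2024), who obtain convergence rates toward the finite-sample optimal estimator. Their bounds hold up to a factor $n^\varepsilon$. They also require the edges and the bulk of the deterministic sample spectrum to be regular, which rules out spikes, cusps and clusters that nearly touch. Whether such features are present depends on the matrix one is trying to estimate.

This paper removes both the regularity conditions and the factor $n^\varepsilon$, and shows that the resulting rate is the best possible. Our estimator evaluates the empirical Stieltjes transform slightly above each sample eigenvalue, at a height chosen from the local number of eigenvalues. Its expected excess loss over the finite-sample optimal estimator is at most $C/n$, however the population eigenvalues are arranged within a fixed interval. A matching lower bound holds for every estimator, rotation-equivariant or not. For $p<n$, the same construction estimates the precision matrix directly, again at the optimal rate.

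Section 2 gives the framework and some uniform estimates for the Marčenko–Pastur equation. Section 3 describes the oracles and relates our work to earlier results. Section 4 constructs the estimator, Section 5 establishes its optimality, and Section 6 concludes. The proofs are in the Appendix.

## 2. Large-dimensional asymptotics

### 2.1. Basic framework

Fix $\gamma\in(0,1/2)$ and finite constants $\mu_1,\mu_2,\dots$. We assume the following throughout.

- **(A1)** $n\ge2$, and $c\equiv p/n$ satisfies $\gamma\le c\le1/\gamma$ and $|c-1|\ge\gamma$.
- **(A2)** One observes $Y\equiv X\Sigma^{1/2}$. The $n\times p$ matrix $X$ has independent real entries with mean zero, variance one and $\mathbb E|X_{ij}|^q\le\mu_q$ for every integer $q\geq1$.
- **(A3)** $\Sigma$ belongs to the set $\mathcal S_\gamma$ of nonrandom symmetric $p\times p$ matrices with eigenvalues in $[\gamma,1/\gamma]$.

Neither $c$ nor the population spectrum needs to converge. Constants $C$ depend only on $\gamma$ and $(\mu_q)$, and constants $C_q$ may also depend on $q$. We write $a\asymp b$ if $a/C\le b\le Ca$.

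As in Ledoit and Wolf (2012), loss is measured by $\|A\|^2\equiv\operatorname{Tr}(AA')/p$. We also write $\langle A\rangle\equiv\operatorname{Tr}(A)/n$, and $|\cdot|_q$ for the $L^q$ norm of a random variable.

Let $(\lambda_i,u_i)_{i\le p}$ be eigenvalues and orthonormal eigenvectors of $S\equiv Y'Y/n$. Theorem 2.10 of Bloemendal et al. (2014) implies the following for each $\varepsilon>0$ and $q$: with probability at least $1-C_{q,\varepsilon}n^{-q}$, the $\min(n,p)$ largest eigenvalues of $X'X/n$ are within $\varepsilon$ of $[(1-\sqrt c)^2,(1+\sqrt c)^2]$. Hence there are $0<x_-<x_+$, depending only on $\gamma$, such that the event

$$\mathcal E\equiv\{S\text{ has rank }\min(n,p)\text{ and its nonzero eigenvalues lie in }[x_-,x_+]\}$$

satisfies

$$\mathbb P(\mathcal E^c)\le C_qn^{-q}\qquad\text{for every }q.\tag{2.1}$$

### 2.2. The Marčenko–Pastur equation

For $z=x+\mathrm i\eta$ in the upper half-plane $\mathbb C^+$, the equation

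$$z=\omega\bigl(1-\langle\Sigma(\Sigma-\omega)^{-1}\rangle\bigr)\tag{2.2}$$

has a unique solution $\omega=\omega(z)\in\mathbb C^+$. The function $m\equiv-1/\omega$ is analytic and extends continuously to $\mathbb R\setminus\{0\}$ [Silverstein and Choi (1995)]. It is the deterministic counterpart of

$$\widehat m(z)\equiv\frac1n\sum_{j=1}^n\frac1{\ell_j-z},$$

where $\ell_1,\dots,\ell_n$ are the eigenvalues of $YY'/n$. Define

$$y(z)\equiv\operatorname{Im}\omega(z),\qquad\Omega(z)\equiv|\omega'(z)|,\qquad g(z)\equiv\frac{\eta}{y(z)}+y(z)^2,$$

and let $\mathcal D\equiv\{z\in\mathbb C^+:x_-/4\le|z|\le4x_+\}$.

### 2.3. Regularity of the solution

The derivative $\omega'$ blows up at edges and cusps, and their number may grow with $n$. Part (iii) below shows that their combined effect is nevertheless bounded. It takes the place of regularity assumptions on $\Sigma$.

**Proposition 2.1.**

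(i) *$\operatorname{Re}\omega'>0$ on $\mathbb C^+$. On $\mathcal D$, we have $|\omega|\asymp1$, $\eta\le y\le C$ and $1/2\le\Omega\le Cy^{-2}$.*

(ii) *For $z_1,z_2\in\mathcal D$, $\ |\omega(z_1)-\omega(z_2)|\le C|z_1-z_2|/g(z_1)$.*

(iii) *$\sup_{\eta>0}\int_{\mathbb R}|\omega'(x+\mathrm i\eta)-1|\,dx\le C$.*

## 3. Oracle estimator

### 3.1. Covariance matrix

Consider estimators $\widetilde S=\sum_id_iu_iu_i'$ in which $d_i$ takes a single value on the null space of $S$, as rotation equivariance requires. The matrix of this form closest to $\Sigma$ is

$$S^*\equiv\sum_id_i^*u_iu_i',\qquad\text{where }d_i^*\equiv u_i'\Sigma u_i\ \text{ if }\lambda_i>0.$$

If $\lambda_i=0$, then $d_i^*$ is the average $d_0^*$ of $u_j'\Sigma u_j$ over all $j$ with $\lambda_j=0$. Since $S^*$ is an orthogonal projection of $\Sigma$,

$$\|\widetilde S-\Sigma\|^2-\|S^*-\Sigma\|^2=\|\widetilde S-S^*\|^2.\tag{3.1}$$

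The squared distance to $S^*$ is therefore exactly the excess loss.

For $p<n$, the oracle of Ledoit and Péché (2011) is

$$S^{or}\equiv\sum_id(\lambda_i)u_iu_i',\qquad\text{where }d(z)\equiv\frac1{x|m(z)|^2}.$$

We compute $m$ from the actual $\Sigma$ and $p/n$ rather than from their limits. No rate could hold otherwise, since the limits may be approached arbitrarily slowly.

### 3.2. Precision matrix

For $p<n$, the corresponding targets for $\Sigma^{-1}$ are $P^*\equiv\sum_ia_i^*u_iu_i'$ and $P^{or}\equiv\sum_ia(\lambda_i)u_iu_i'$, where

$$a_i^*\equiv u_i'\Sigma^{-1}u_i\qquad\text{and}\qquad a(z)\equiv-\frac{1-c}{x}-2\operatorname{Re}m(z).$$

We set $S^{or}=P^{or}=0$ if $S$ is singular.

### 3.3. Further details on earlier results

Corollary 5.2 of Ledoit and Wolf (2012) states that their estimators approach the limiting versions of $S^{or}$ and $P^{or}$ almost surely. A comparison with $S^*$ requires, in addition, control of the overlaps $u_i'\Sigma u_i$.

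Ding, Li and Yang (2024) prove convergence of individual overlaps in a model with finitely many spikes. Lin and Pan (2024) give rates for individual overlaps under regularity conditions, and hence also operator norm bounds, which we do not pursue. Nykyforchyn (2026) refines their bulk estimates for complex data. Erdős, Henheik and Riabov (2026) study the anomalous behavior of overlaps at cusps. We bound the sum of squared errors over the whole spectrum without classifying its singularities.

Our proof borrows three ideas. Controlling overlaps by a trace of two resolvents is the method of Cipolloni, Erdős and Schröder (2021). Following a resolvent along a characteristic is the method of von Soosten and Warzel (2019), among others, and was applied to overlaps by Cipolloni, Erdős and Henheik (2023). Inserting the observations one at a time goes back to Marčenko and Pastur (1967). The random input to each of our steps is the concentration of quadratic forms; for single-resolvent local laws based on such concentration, see Fan et al. (2026) and Ma and Misiakiewicz (2026).

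## 4. Estimation of $m(\lambda)$

The quantity $L(z)\equiv n\eta y(z)$ measures the effective number of sample eigenvalues within $\eta$ of $x$. The next result controls both $\widehat m$ and the overlaps in such a window. Its error probability depends on $L$ rather than on $n$, which is what allows us to avoid logarithmic factors. Put

$$\widehat\theta(z)\equiv\langle\Sigma(S-z)^{-1}\rangle\qquad\text{and}\qquad\theta(z)\equiv\omega(z)/z-1.$$

**Proposition 4.1.** *Let $z\in\mathcal D$ satisfy $L^3y\ge1$. There is an event $\mathcal G(z)$ such that the following hold for every $q\ge1$.*

(i) *$\mathbb P(\mathcal G(z)^c)\le C_qL^{-q}$.*

(ii) *$\bigl|(|\widehat m-m|+|\widehat\theta-\theta|)\mathbf 1_{\mathcal G(z)}\bigr|_q\le C_q\,\Omega^{1/12}/(n\eta)$.*

(iii) *If $x\ge x_-/4$, then on $\mathcal G(z)$ at most $CL$ nonzero sample eigenvalues lie in $[x-\eta,x+\eta]$, and*

$$\sum_{i:\,|\lambda_i-x|\le\eta}\Bigl\{\bigl(u_i'\Sigma u_i-d(z)\bigr)^2+\bigl(u_i'\Sigma^{-1}u_i-a(z)\bigr)^2\Bigr\}\le Cn\eta^2y^2\Omega.$$

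We estimate $m(\lambda_i)$ by a value of $\widehat m$ off the real axis, as do Bun, Bouchaud and Potters (2017) and Benaych-Georges (2023). The new element is the choice of height. For $\lambda_i>0$, define

$$N_i(h)\equiv\sum_{j=1}^n\frac{h^2\lambda_i^2}{(\ell_j-\lambda_i)^2+h^2\lambda_i^2},\qquad h_i\equiv\min\bigl\{h>0:\ n^{1/5}\le N_i(h)\le n^2h^3\bigr\}.\tag{4.1}$$

The function $N_i\ge1$ is nondecreasing with limit $n$, and $N_i(h)/h^3$ decreases to zero. So the set in (4.1) is a closed half-line and $h_i$ is well defined. The first inequality puts enough eigenvalues in the window, and the second controls the variance.

With $\widehat z_i\equiv\lambda_i(1+\mathrm ih_i)$, let

$$\widehat d_i\equiv\frac1{\lambda_i|\widehat m(\widehat z_i)|^2}\qquad\text{and}\qquad\widehat a_i\equiv-\frac{1-c}{\lambda_i}-2\operatorname{Re}\widehat m(\widehat z_i).\tag{4.2}$$

For $\lambda_i=0$, we use the null-space formula of Ledoit and Wolf (2020), $\widehat d_i\equiv1/((c-1)\widehat m(0))$, if $p>n$ and $S$ has rank $n$. Any coefficient still undefined is set to zero. Finally, all coefficients are clipped to $[0,n]$, so that moments exist. The estimators are

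$$\widehat S\equiv\sum_i\widehat d_iu_iu_i'\qquad\text{and}\qquad\widehat P\equiv\sum_i\widehat a_iu_iu_i'.$$

## 5. Rate of convergence

### 5.1. Optimality results

The main theorem is a finite-sample bound, uniform over $\mathcal S_\gamma$.

**Theorem 5.1.** *Under* (A1)–(A3), *for every $q\ge1$:*

(i) *$\mathbb E\|\widehat S-S^*\|^{2q}\le C_qn^{-q}$. In particular,*

$$\mathbb E\|\widehat S-\Sigma\|^2\le\mathbb E\|S^*-\Sigma\|^2+\frac Cn.$$

(ii) *If $p<n$, then $\mathbb E\|\widehat P-P^*\|^{2q}\le C_qn^{-q}$.*

The proof also gives a rate for the oracle equivalence studied by Ledoit and Wolf (2012).

**Corollary 5.1.** *Along any sequence of models satisfying* (A1)–(A3) *with $p<n$, the quantity $\|\widehat S-S^{or}\|+\|\widehat P-P^{or}\|$ is $O_P(n^{-1/2})$. It is also $o(n^{-1/2+\varepsilon})$ almost surely, for every $\varepsilon>0$.*

The order in Theorem 5.1 cannot be improved.

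**Theorem 5.2.** *Assume* (A1), *and let $X$ have independent standard normal entries. Then*

$$\frac1{Cn}\le\inf_{\widetilde S}\sup_{\Sigma\in\mathcal S_\gamma}\mathbb E\|\widetilde S-S^*\|^2\le\frac Cn,$$

*where the infimum is over all measurable functions of $Y$. If $p<n$, the same holds with $P^*$ in place of $S^*$.*

### 5.2. Implementation details

The estimators require one spectral decomposition. Each $h_i$ can then be found by bisection, at a cost of $O(n)$ operations per iteration. The population spectrum is never estimated, and neither $\gamma$ nor the moment bounds need to be known.

## 6. Conclusion

The worst-case price of estimating the optimal shrinkage from the data is of exact order $1/n$. A single explicit estimator attains this order for every population spectrum in a fixed compact subinterval of $(0,\infty)$, including spectra that produce spikes, cusps or a growing number of clusters.

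Like Lin and Pan (2024), we assume moments of all orders, which is more than consistency requires. The case $p/n\to1$ and population eigenvalues that tend to zero or infinity are not covered. We have not optimized the constants or studied numerical performance.

## Appendix: Mathematical proofs

We write $\|\cdot\|_{\rm op}$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm tr}$ for the unnormalized operator, Frobenius and trace norms, and put $[A]\equiv\|A\|_F/n$. Let $\xi_k$ be the $k$th row of $X/\sqrt n$, written as a column. We use three standard facts.

- **(F1)** For a nonrandom complex matrix $A$, $|\xi_k'A\xi_k-\langle A\rangle|_q\le C_q[A]$ [Bai and Silverstein (2010), Lemma B.26]. Hence $|\xi_k'A\xi_k|_q\le C_q\|A\|_{\rm tr}/n$.
- **(F2)** If $y$ is positive and harmonic on $\mathbb C^+$, then $y(x+\mathrm i\eta)/\eta$ is nonincreasing in $\eta$. If $|x'-x|\le K\eta$ and $1/K\le\eta'/\eta\le K$, then $y(x'+\mathrm i\eta')/y(x+\mathrm i\eta)$ is bounded above and below in terms of $K$ (Harnack's inequality).
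- **(F3)** If $f$ is analytic on $\mathbb C^+$ and $\sup_\eta\int|f(x+\mathrm i\eta)|\,dx\le1$, then $\int\sup_{|x'-x|\le K\eta}|f(x'+\mathrm i\eta)|\,dx$ is bounded in terms of $K$. This is the maximal theorem for the Hardy space $H^1$ [Garnett (1981), Chapter II].

### A.1. Proof of Proposition 2.1

Put $T\equiv\Sigma(\Sigma-\omega)^{-1}$ and $\kappa\equiv\langle T^2\rangle$. Equation (2.2) reads $z=\omega+\langle\Sigma\rangle-\langle\Sigma T\rangle$. Taking imaginary parts gives $\langle|T|^2\rangle=1-\eta/y$. Thus $y\ge\eta$, $|\kappa|<1$ and $|\omega-z|\le C$ on $\mathbb C^+$.

The quantity $\beta\equiv z/\omega=1-\langle T\rangle$ is also bounded. It follows that $|\omega|\asymp|\beta|\asymp1$ on $\mathcal D$. For later use, we record that on $\mathcal D$

$$\rho\equiv-\operatorname{Im}\beta=y\langle\Sigma^{-1}|T|^2\rangle\asymp y,\qquad1+\theta=\frac1\beta,\qquad\operatorname{Im}\theta=\frac\rho{|\beta|^2}.\tag{A.1}$$

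Subtracting the equations at two points gives $z_1-z_2=(\omega_1-\omega_2)(1-\langle T_1T_2\rangle)$, and so $\omega'=1/(1-\kappa)$. Moreover,

$$2\operatorname{Re}\bigl(1-\langle T_1T_2\rangle\bigr)=\frac{\eta_1}{y_1}+\frac{\eta_2}{y_2}+\langle|T_1-\overline T_2|^2\rangle>0.$$

On $\mathcal D$, the last term is at least $|\omega_1-\overline\omega_2|^2/C\ge y_1^2/C$. This proves (i) and (ii).

For (iii), fix $\eta>0$. Since $\operatorname{Re}\omega'>0$ and $|\omega-z|\le C$, the curve $x\mapsto\omega(x+\mathrm i\eta)$ is a smooth graph $\{v+\mathrm iy(v):v\in\mathbb R\}$. The function

$$H(v,s)\equiv\bigl\langle\Sigma^2(\Sigma^2-2v\Sigma+s)^{-1}\bigr\rangle+\eta(s-v^2)^{-1/2}$$

is convex on $\{s>v^2\}$ and strictly decreasing in $s$. It equals one at $s=v^2+y(v)^2$. The convex set $\{H\le1\}$ is therefore the epigraph of $v^2+y(v)^2$, which shows that $1+y_v^2+yy_{vv}\ge0$. Consequently,

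$$\frac d{dv}\bigl(y\arctan y_v\bigr)=y_v\arctan y_v+\frac{yy_{vv}}{1+y_v^2}\ge\frac\pi4|y_v|-2.$$

Choose a constant $R$ so large that $|\omega'-1|=|\kappa/(1-\kappa)|\le C|z|^{-2}$ for $|z|\ge R$. That region contributes at most $C$ to the integral in (iii). On the remaining segment, $v$ and $y$ are bounded, so integrating the last display gives

$$\int|\omega'|\,dx=\int(1+y_v^2)^{1/2}\,dv\le C.\qquad\square$$

The graph description and the two-point estimate are analogous to those of Biane (1997). The length bound is a form of the principle that hyperbolically convex sets have boundaries of bounded length [Brown Flinn (1983)].

### A.2. Proof of Proposition 4.1

We may assume that $L$ exceeds a large constant $L_0$. Otherwise, take $\mathcal G(z)=\varnothing$.

**Step 1: Interpolation.** For $0\le k\le n$, define

$$Q_k\equiv\Bigl(\sum_{j\le k}\xi_j\xi_j'+(1-k/n)\beta-z\Sigma^{-1}\Bigr)^{-1},\qquad W_k\equiv\operatorname{Im}Q_k.$$

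These matrices are symmetric, with $Q_0=T/\beta$ and $Q_n=\Sigma^{1/2}(S-z)^{-1}\Sigma^{1/2}$. Direct calculation gives

$$\langle Q_0\rangle=\theta,\qquad\langle Q_n\rangle=\widehat\theta,\qquad\langle\Sigma^{-1}(Q_n-Q_0)\rangle=\widehat m-m.$$

Introduce the deterministic scales

$$\eta_k\equiv\gamma\eta+(1-k/n)\rho,\qquad\epsilon_k\equiv(n\eta_k\rho)^{-1/2},\qquad r_k\equiv\rho\epsilon_k.$$

Then $\eta_0\asymp\rho$, $r_k\le C\epsilon_k$ and $\epsilon_k\le\epsilon_n\asymp L^{-1/2}$. The hypothesis $L^3y\ge1$ gives $\Omega\le C\epsilon_k^{-12}$. Since $r_j^2=(\eta_j-\eta_{j+1})/\eta_j$, comparison with an integral yields

$$\sum_{j<k}r_j^2\epsilon_j^\nu\le\frac2\nu\,\epsilon_k^\nu\qquad(\nu>0).\tag{A.2}$$

Because $-\operatorname{Im}Q_k^{-1}\succeq\eta_kI$, we have

$$Q_k\overline Q_k\preceq W_k/\eta_k,\qquad\overline Q_kQ_k\preceq W_k/\eta_k,\qquad\|Q_k\|_{\rm op}\le1/\eta_k=nr_k\epsilon_k.\tag{A.3}$$

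Let $B_0$ be a real function of $\Sigma$ with $\|B_0T\|_{\rm op}\le C$. Define

$$\alpha\equiv\langle B_0|T|^2\rangle,\qquad B_k\equiv B_0-(k/n)\alpha I,$$

so that $|\alpha|\le C$. A superscript $\sigma=+$ leaves a quantity unchanged, and $\sigma=-$ conjugates it; this convention applies to $\beta$ and $Q$, and to $b$, $F$ and $V$ below. We follow the quantities

$$\delta_k\equiv\langle Q_k\rangle-\theta,\qquad\pi_k^\sigma\equiv\beta\beta^\sigma\langle Q_kQ_k^\sigma\rangle,\qquad\zeta_k\equiv\pi_k^+-\kappa_k,$$

$$\phi_k^\sigma\equiv\beta\beta^\sigma\langle Q_kQ_k^\sigma B_k\rangle-\alpha,\qquad\Lambda_k\equiv\|W_k^{1/2}B_kW_k^{1/2}\|_F,$$

where $\kappa_k\equiv\kappa/(1-k\kappa/n)$. Using $\operatorname{Im}T\succeq0$, $\langle\operatorname{Im}T\rangle=\rho$ and $W_0=(\rho+\eta\Sigma^{-1})|T/\beta|^2$, we find

$$\delta_0=\zeta_0=\phi_0^-=0,\qquad|\phi_0^+|=|\langle B_0T(T-\overline T)\rangle|\le C\rho,\qquad\Lambda_0^2\le Cn\rho^2.\tag{A.4}$$

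Put $\Lambda^2\equiv Kn\rho^2\Omega$. The constant $K\ge1$ is chosen in Step 4, and the constants before that point do not depend on it. Note that $\epsilon_k^2\Lambda^2=K\rho\Omega/\eta_k\ge1/C$. We shall show that, with the required probability, for all $k$,

$$|\delta_k|\le\rho\epsilon_k^{1.9},\qquad|\zeta_k|\le nr_k^2\epsilon_k,\qquad|\phi_k^\pm|\le\epsilon_k\Lambda,\qquad\Lambda_k\le\Lambda.\tag{$H_k$}$$

**Step 2: Inserting one observation.** Fix $k<n$ and condition on $\xi_1,\dots,\xi_k$. Assume $(H_k)$, drop the subscript $k$, and write $\xi\equiv\xi_{k+1}$.

We write $e=\mathcal N(s)$ if the conditional $L^q$ norm of $e$ is at most $C_qs$ for every $q$, and its conditional mean has modulus at most $Crs$. In particular, a variable whose conditional $L^q$ norms are at most $C_qrs$ is $\mathcal N(s)$.

By (A.1), (A.3) and $(H_k)$,

$$\langle W\rangle\le C\rho,\qquad\|Q\|_F\le Cnr,\qquad|\pi^\sigma|\le\frac{|\beta|^2\langle W\rangle}{\eta_k}\le nr^2(1+C\epsilon).\tag{A.5}$$

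Let $F\equiv(I-\beta Q/n)^{-1}$. For large $L_0$, we have $\|F\|_{\rm op}\le2$ and $\|F-I\|_F\le Cr$. By (F1), the variable $f\equiv\xi'FQ\xi-\theta$ has mean $\delta+O(r^2)$, and $|f|_q\le C_qr$.

Call the step *regular* if $|\beta f|\le1/2$. Set $b\equiv\beta/(1+\beta f)$ for a regular step and $b\equiv\beta$ otherwise. In both cases,

$$|b|\le C,\qquad|b-\beta|\le C|f|,\qquad|b-\beta+\beta^2f|\le C|f|^2.$$

Therefore $|b-\beta|_q\le C_qr$, and

$$b-\beta=-\beta^2\delta+\mathcal N(r)=\mathcal N(\epsilon^{0.9}),\qquad bb^\sigma-\beta\beta^\sigma=\mathcal N(\epsilon^{0.9}).\tag{A.6}$$

Define

$$V\equiv bF\xi\xi'F-\frac\beta nF,\qquad\widetilde Q\equiv Q-QVQ.$$

Since $(Q^{-1}-\beta/n)^{-1}=FQ$, the Sherman–Morrison formula shows that $Q_{k+1}=\widetilde Q$ for a regular step.

For conditionally nonrandom matrices $A,A_1,A_2$, we claim that

$$\operatorname{Tr}(VA)=(b-\beta)\langle A\rangle+\mathcal N([A]),\tag{A.7}$$

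$$\operatorname{Tr}(VA_1V^\sigma A_2)=bb^\sigma\langle A_1\rangle\langle A_2\rangle+\mathcal N\Bigl(|\langle A_1\rangle|[A_2]+|\langle A_2\rangle|[A_1]+\frac{[A_1][A_2]}r\Bigr).\tag{A.8}$$

Indeed, inserting factors $F$ or $\overline F$ on either side of $A$ changes $\langle A\rangle$ by $O(r[A])$. By (F1), each quadratic form such as $\xi'FAF^\sigma\xi$ thus equals $\langle A\rangle+O(r[A])$ plus a centered variable with $L^q$ norms at most $C_q[A]$. Multiplying that variable by $b$ or $bb^\sigma$ creates a mean of size at most $Cr[A]$, by Cauchy–Schwarz. This proves (A.7). It also handles the part of (A.8) containing both rank-one terms, where the product of the two centered variables has norms at most $C_q[A_1][A_2]$. The other three parts of (A.8) obey the latter bound as well, by the trace norm estimate in (F1).

**Step 3: The recursions.** In this step, quantities at time $k+1$ are evaluated with $\widetilde Q$ in place of $Q_{k+1}$.

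*One resolvent.* For $A=Q^2$ or $A=Q\Sigma^{-1}Q$, we have $|\langle A\rangle|\le Cnr^2$ and $[A]\le Cnr^2\epsilon$. Hence (A.6) and (A.7) give

$$\delta_{k+1}=(1+\pi^+/n)\delta+\mathcal N(r\cdot\rho\epsilon^2),\tag{A.9}$$

$$\langle\Sigma^{-1}(\widetilde Q-Q)\rangle=O(r^2|\delta|)+\mathcal N(r\cdot\rho\epsilon^2).\tag{A.10}$$

*Two resolvents.* Let $B$ be real, symmetric and conditionally nonrandom, and put $t^\sigma\equiv\langle QQ^\sigma B\rangle$. By transposition, $t^\sigma=\langle QBQ^\sigma\rangle=\langle Q^\sigma BQ\rangle$, and $t^-$ is real. Suppose that

$$\|W^{1/2}BW^{1/2}\|_F\le C\Gamma\qquad\text{and}\qquad|t^\sigma|\le C\epsilon\Gamma.\tag{A.11}$$

Then $A\equiv Q^\sigma BQ$ satisfies $[A]\le Cr\epsilon\Gamma$ by (A.3), and

$$n\bigl(\langle\widetilde Q\widetilde Q^\sigma B\rangle-t^\sigma\bigr)=-\operatorname{Tr}(VQA)-\operatorname{Tr}(V^\sigma AQ^\sigma)+\operatorname{Tr}(VQQ^\sigma V^\sigma A).$$

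We have $|\langle QA\rangle|\le Cnr^2\epsilon\Gamma$ and $[QA]\le Cnr^2\epsilon^2\Gamma$, and likewise for $AQ^\sigma$. Also $[QQ^\sigma]\le Cnr^2\epsilon$. Applying (A.6)–(A.8), we obtain

$$\langle\widetilde Q\widetilde Q^\sigma B\rangle=(1+\pi^\sigma/n)t^\sigma+\mathcal N(r^2\epsilon^{1.9}\Gamma).\tag{A.12}$$

First take $B=I$ and $\Gamma=nr$, for which (A.11) follows from (A.5). At time zero, (A.1) and (A.3) give $|\kappa|\le\rho/\eta_0$. Hence $|\kappa_k|\le\rho/\eta_k=nr^2$ and $\kappa_{k+1}=\kappa_k+\kappa_k^2/n+O(nr^6)$. Subtracting this from $\beta^2$ times (A.12) yields

$$\zeta_{k+1}=\bigl(1+(\pi^++\kappa_k)/n\bigr)\zeta+\mathcal N(r\cdot n\rho^2\epsilon^{3.9}).\tag{A.13}$$

For the rest of the step, take $B=B_{k+1}=B_k-(\alpha/n)I$. Then

$$\psi^\sigma\equiv\beta\beta^\sigma t^\sigma-\alpha=\phi^\sigma-\alpha\pi^\sigma/n=\phi^\sigma+O(r^2).$$

Condition (A.11) holds with $\Gamma=\Lambda$, by $(H_k)$ and $\epsilon\Lambda\ge1/C$. After absorbing the term $\alpha(\pi^\sigma/n)^2=O(r^4)$ into the error, (A.12) gives

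$$\phi^\sigma_{k+1}=(1+\pi^\sigma/n)\phi^\sigma+\mathcal N(r\cdot\rho\Lambda\epsilon^{2.9}).\tag{A.14}$$

*The quantity $\Lambda_k$.* Expanding $B_k=B+(\alpha/n)I$ and discarding a nonnegative term, we get

$$\operatorname{Tr}(WBWB)\le\Lambda_k^2-2\alpha\langle W^2B\rangle=\Lambda_k^2-\alpha(t^--\operatorname{Re}t^+).\tag{A.15}$$

Replacing $W$ by $\operatorname{Im}\widetilde Q$ adds to the left side

$$-2\operatorname{Im}\operatorname{Tr}(VQBWBQ)+\tfrac12\operatorname{Tr}(VQB\overline Q\,\overline V\,\overline QBQ)-\tfrac12\operatorname{Re}\operatorname{Tr}(VQBQVQBQ).$$

By (A.3), $\|QBWBQ\|_{\rm tr}\le C\Lambda^2/\eta_k=Cnr\epsilon\Lambda^2$. So (A.7) and (A.8) show that this increment equals

$$\tfrac12\bigl\{|b|^2(t^-)^2-\operatorname{Re}(bt^+)^2\bigr\}+\mathcal N(r\epsilon\Lambda^2).\tag{A.16}$$

Replacing $b$ by $\beta$ in (A.16) causes an error

$$\operatorname{Re}\bigl\{(b-\beta)\bigl(\overline\beta(t^-)^2-\beta(t^+)^2\bigr)\bigr\}+O(|b-\beta|^2\epsilon^2\Lambda^2).$$

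Now $|\beta-\overline\beta|=2\rho$, and

$$|t^+-t^-|=2|\langle QWB\rangle|\le\frac2n\|W^{1/2}BQ\|_F\|W^{1/2}\|_F\le Cr\Lambda.$$

Thus $|\overline\beta(t^-)^2-\beta(t^+)^2|\le Cr\epsilon\Lambda^2$, and the replacement error is $\mathcal N(r\epsilon\Lambda^2)$.

After completing squares, the main terms in (A.15) and (A.16) add up to

$$\frac12\Bigl\{\frac{(\psi^-)^2}{|\beta|^2}-\operatorname{Re}\frac{(\psi^+)^2}{\beta^2}\Bigr\}-\frac{\alpha^2}2\Bigl(\frac1{|\beta|^2}-\operatorname{Re}\frac1{\beta^2}\Bigr).$$

The contribution of $\alpha^2$ is nonpositive, which is the purpose of letting $B_k$ move with $k$. We conclude that

$$\Lambda_{k+1}^2\le\Lambda_k^2+C\bigl(|\phi^+|^2+|\phi^-|^2\bigr)+\mathcal N(r\cdot\Lambda^2\epsilon).\tag{A.17}$$

**Step 4: Summing the errors.** Each error in (A.9), (A.10), (A.13), (A.14) and (A.17) has the form $e_k=\mathcal N(r_k\cdot s\epsilon_k^\nu)$, with $s$ deterministic and $\nu\ge1$. Set $e_k\equiv0$ when $(H_k)$ fails, and let $M_k\equiv\sum_{j<k}e_j$. Burkholder's inequality, Minkowski's inequality and (A.2) give, for $q\geq2$,

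$$\Bigl|\max_{j\le k}|M_j|\Bigr|_q\le C_qs\Bigl(\sum_{j<k}r_j^2\epsilon_j^{2\nu}\Bigr)^{1/2}+Cs\sum_{j<k}r_j^2\epsilon_j^\nu\le C_qs\epsilon_k^\nu.\tag{A.18}$$

Let $\mathcal G$ be the event that

- every step at which $(H_k)$ holds is regular, and
- $|M_k|\le s\epsilon_k^{\nu-0.005}$ for all $k$ and each of these error sequences.

The first requirement fails with probability at most $C_q\sum_{k<n}r_k^q\le C_q\epsilon_n^{q-2}$, for $q\ge3$. For the second, group the indices into blocks on which $\epsilon_k$ varies by at most a factor of two. Markov's inequality and (A.18), summed over the blocks, bound the failure probability by $C_q\epsilon_n^{0.005q}$. Since $q$ is arbitrary, $\mathbb P(\mathcal G^c)\le C_qL^{-q}$ for all $q$.

We prove $(H_k)$ on $\mathcal G$ by induction. Suppose it holds at all earlier times. Any recursion $Z_{j+1}=(1+w_j)Z_j+e_j$ satisfies

$$|Z_k|\le|Z_0|\prod_{i<k}(1+|w_i|)+|M_k|+\sum_{j<k}|w_j||M_j|\prod_{j<i<k}(1+|w_i|),\tag{A.19}$$

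as one sees by considering $Z_j-M_j$. In our recursions, $|w_j|\le Cr_j^2$.

We know that $|\kappa_i|/n\le r_i^2\le1/(n-i)$. Also $|\kappa_i|\le2\Omega$, because $|1-\kappa|\le2|1-t\kappa|$ for $0\le t\le1$. Furthermore,

$$1+r_i^2\le\frac{\eta_i}{\eta_{i+1}}\qquad\text{and}\qquad\sum_{l=1}^n\min\Bigl(\frac1l,\frac{2\Omega}n\Bigr)\le2+\log(2\Omega).$$

Together with (A.2), these bounds imply, for every $t\in[0,1]$,

$$\Pi_{jk}\equiv\prod_{j\le i<k}\Bigl(1+\frac{|\kappa_i|}n+r_i^2\epsilon_i\Bigr)\le C\min\Bigl(\frac{\eta_j}{\eta_k},\Omega\Bigr)\le C\Bigl(\frac{\epsilon_k}{\epsilon_j}\Bigr)^{2-2t}\Omega^t.\tag{A.20}$$

By the induction hypothesis on $\zeta$, the products in (A.19) are at most $\Pi_{jk}$ for $\delta$ and $\phi^+$, and at most $\Pi_{jk}^2$ for $\zeta$. For $\phi^-$, they are at most $C\eta_j/\eta_k$ by (A.5).

Take $t=0.005$ for $\delta$, $t=0.03$ for $\zeta$, and $t=0$ for the errors in $\phi^+$. Then (A.2), (A.4) and $\Omega\le C\epsilon_k^{-12}$ give

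$$\begin{aligned}|\delta_k|&\le C\rho\epsilon_k^{1.995}\Omega^{0.005}\le C\rho\epsilon_k^{1.935},\\|\zeta_k|&\le Cn\rho^2\epsilon_k^{3.895}\Omega^{0.06}\le Cnr_k^2\epsilon_k^{1.175},\\|\phi_k^\pm|&\le C\rho\min(\eta_0/\eta_k,\Omega)+C\rho\Lambda\epsilon_k^{2.895}\le C(K^{-1/2}+\epsilon_k)\epsilon_k\Lambda.\end{aligned}$$

The last inequality bounds the minimum by the geometric mean. The first bound on $\phi^\pm$ also holds at all earlier times. Since $\eta_0/\eta_j\le n/(n-j)$ and $\sum_{l\geq1}\min(n/l,\Omega)^2\le Cn\Omega$, summing (A.17) yields

$$\Lambda_k^2\le Cn\rho^2\Omega+C\epsilon_k^{0.995}\Lambda^2=C\bigl(K^{-1}+\epsilon_k^{0.995}\bigr)\Lambda^2.$$

Choosing $K$ and then $L_0$ large enough gives $(H_k)$. The same inequalities cover $k=0$.

**Step 5: Conclusion.** Take $L^q$ norms in (A.19) for $\delta_k\mathbf 1_{\mathcal G}$, now using (A.18) and (A.20) with $t=1/12$. This gives

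$$|\delta_k\mathbf 1_{\mathcal G}|_q\le C_q\Omega^{1/12}\rho\epsilon_k^2.$$

Summing (A.10) gives the same bound, with $k=n$, for $\widehat m-m$. As $\rho\epsilon_n^2=1/(n\gamma\eta)$, part (ii) follows.

The bound in (ii) is at most $C_qyL^{-1/2}$, because $\Omega\le CL^6$. We may therefore intersect $\mathcal G$ with $\{|\widehat m-m|\le y\}$ without affecting (i). The number of nonzero eigenvalues in the window is then at most $2n\eta\operatorname{Im}\widehat m\le CL$.

Finally,

$$\Lambda_n^2=\sum_{i,j}\frac{\eta^2\,(u_i'\Sigma B_nu_j)^2}{|\lambda_i-z|^2|\lambda_j-z|^2}\ge\frac1{4\eta^2}\sum_{|\lambda_i-x|\le\eta}(u_i'\Sigma B_nu_i)^2.$$

Since $T=m(\Sigma^{-1}+m)^{-1}$ and $\langle T\rangle=1+zm$, the following two choices are admissible.

- For $B_0=\Sigma^{-1}+\operatorname{Re}m$, we get $\alpha=\operatorname{Re}m+x|m|^2$ and $\Sigma B_n=-x|m|^2(\Sigma-d(z))$.
- For $B_0=|\Sigma^{-1}+m|^2$, we get $\alpha=c|m|^2$ and $\Sigma B_n=\Sigma^{-1}-a(z)+(1-c)|m|^2(\Sigma-d(z))$.

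The expressions for $\Sigma B_n$ are needed only when $x\ge x_-/4$. Let $\mathcal G(z)$ be the intersection of the two resulting events. Part (iii) follows from $\Lambda_n^2\le Cny^2\Omega$. $\square$

### A.3. Proof of Theorem 5.1 and Corollary 5.1

Because of the clipping, we may assume that $n$ is large. For the same reason, we may disregard events whose probability is at most $C_qn^{-q}$ for every $q$, which we call negligible. For $n\ge1/\gamma$, clipping only moves a coefficient closer to $d_i^*$ or $a_i^*$. We write the proof for $d$; Steps 1–4 apply verbatim to $a$.

**Step 1: Two deterministic scales.** Let $J\equiv[x_-/2,2x_+]$, and define

$$\Psi_\circ(z)\equiv n\eta y^{4/3},\qquad\Psi_*(z)\equiv\min\bigl(n^{4/5}\eta y,\ n\eta^2/y\bigr).$$

The function $y$ increases in $\eta$ because $\operatorname{Re}\omega'>0$, and $y/\eta$ is nonincreasing by (F2). Hence both functions satisfy

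$$\Psi(x+\mathrm it\eta)\ge t\,\Psi(x+\mathrm i\eta)\qquad(t\ge1).\tag{A.21}$$

Let $\eta_\circ(x)$ and $\eta_*(x)$ be the unique heights at which they equal one. Denote the corresponding values of $z$ and $y$ by $z_\circ,y_\circ$ and $z_*,y_*$. For $x\in J$, the inequalities $\eta\le y\le C$ give $y_*\ge n^{-2/5}$ and

$$\frac1{Cn}\le\eta_\circ\le\eta_*\le n^{-2/5}.$$

Moreover,

$$n\eta_*^2\ge y_*\qquad\text{and}\qquad ny_*\eta_*^2\le g(z_*).\tag{A.22}$$

The first inequality holds by definition. If it is an equality, then $ny_*\eta_*^2=y_*^2$. Otherwise $n\eta_*y_*=n^{1/5}$, so $y_*^3\le n\eta_*^2y_*^2=n^{-3/5}$ and $ny_*\eta_*^2=n^{1/5}\eta_*\le\eta_*/y_*$. This proves the second inequality.

By (F2) and (A.21), $|t-x|\le\eta_\circ(x)$ implies $\eta_\circ(t)\asymp\eta_\circ(x)$. So the kernel $w(x,t)\equiv\mathbf 1\{|t-x|\le\eta_\circ(x)\}/\eta_\circ(x)$ satisfies

$$\int_Jw(x,t)\,dx\le C\ \text{ for all }t,\qquad\int_Jw(x,t)\,dx\ge1/C\ \text{ for }t\in[x_-,x_+].\tag{A.23}$$

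**Step 2: Bias.** Let $K_0\geq1$ be a constant to be fixed in Step 4. Let $\Omega^*(x)$ be the supremum of $\Omega$ over the cone $\{z\in\mathbb C^+:|\operatorname{Re}z-x|\le4K_0\operatorname{Im}z\}$, and put

$$\overline\Omega(x)\equiv\Omega^*(x)+\int w(x,t)\,\Omega^*(t)\,dt.$$

Proposition 2.1(iii), (F3) and (A.23) imply

$$\int_J\overline\Omega(x)\,dx\le C.\tag{A.24}$$

Fix $x\in J$ and put $s\equiv\overline\Omega(x)/(ny_*)$. Let $z$ be either a point of the cone with $\operatorname{Im}z\le2K_0\eta_*$, or a real point within $\eta_\circ$ of $x$. Then

$$|\omega(z)-\omega(z_*)|\le C\eta_*\overline\Omega(x).$$

In the first case, this follows by integrating $\omega'$ along a segment. In the second, integrate vertically down from $z_*$ and then horizontally, at a height tending to zero.

Proposition 2.1(ii) bounds the same difference by $C\eta_*/g(z_*)$. Multiplying the two bounds and using (A.22), we get $|\omega(z)-\omega(z_*)|^2\le Cs$. Also $|z-z_*|^2\le C\eta_*^2\le Cs$. Since $|\omega|\asymp1$,

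$$|d(z)-d(z_*)|^2\le Cs.\tag{A.25}$$

**Step 3: Overlaps in one window.** Let $\mathcal I\equiv\{i:|\lambda_i-x|\le\eta_\circ\}$ and

$$R(x)\equiv\sum_{i\in\mathcal I}\bigl(d_i^*-d(z_*)\bigr)^2+s\cdot\#\mathcal I.$$

Consider the points $z_j\equiv x+\mathrm i2^j\eta_\circ$ with $j\ge0$ and $2^j\eta_\circ\le\eta_*$. Proposition 4.1 applies to each of them, and $y_\circ\le y(z_j)\le2^jy_\circ$. In particular, $L(z_j)\ge2^j/C$. On $\mathcal G(z_j)$, Proposition 4.1(iii) and (A.25) give

$$R(x)\le C16^j\bigl(n\eta_\circ^2y_\circ^2\,\overline\Omega(x)+n\eta_\circ y_\circ s\bigr)\le C16^j\eta_\circ\overline\Omega(x).$$

Here we used $n\eta_\circ y_\circ^2=y_\circ^{2/3}\le C$ and $y_\circ\le y_*$.

Apply this bound with the first $j$ for which $\mathcal G(z_j)$ occurs. A given $j\ge1$ is the first with probability at most $\mathbb P(\mathcal G(z_{j-1})^c)\le C_q2^{-5qj}$. The event that no such $j$ exists is negligible, because $L\ge n^{1/5}/4$ at the last point. On that event we use $R(x)\le Cn\overline\Omega(x)$. Summing over $j$ gives

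$$|R(x)|_q\le C_q\,\eta_\circ\overline\Omega(x).\tag{A.26}$$

**Step 4: The data-driven bandwidth.** Define

$$\mathcal B\equiv\{z:|\operatorname{Re}z-x|\le\eta_*,\ \eta_*/K_0\le\operatorname{Im}z\le K_0\eta_*\},\qquad\Delta\equiv\sup_{\mathcal B}|\widehat m-m|.$$

The neighborhood $\mathcal B'$ of $\mathcal B$ of radius $\eta_*/(2K_0)$ lies in the cone. On $\mathcal B'$, we have $y\asymp y_*$, $L\ge n^{1/5}/C$ and $L^3y\ge1$. Thus Proposition 4.1(ii) holds there without the indicator, since $\mathcal G(z)^c$ is negligible and $|\widehat m|\le Cn$.

The mean value property gives $\Delta\le C\eta_*^{-2}\int_{\mathcal B'}|\widehat m-m|$, where the integral is with respect to area. By Minkowski's inequality, (A.22) and $y_*\geq n^{-2/5}$,

$$|\Delta|_q\le C_q\frac{\min(\overline\Omega(x),y_*^{-2})^{1/12}}{n\eta_*}\le C_q\min\bigl(\sqrt s,\ y_*n^{-2/15}\bigr).\tag{A.27}$$

Outside a negligible event, therefore, $\Delta\le y_*n^{-1/10}$, and so $\operatorname{Im}\widehat m/\operatorname{Im}m\in[1/2,2]$ on $\mathcal B$.

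Let $i\in\mathcal I$ and $z=\lambda_i(1+\mathrm ih)\in\mathcal B$. Since $N_i(h)=n\operatorname{Im}z\cdot\operatorname{Im}\widehat m(z)$, we then have

$$\min\bigl(n^{-1/5}N_i(h),\ n^2h^3/N_i(h)\bigr)\asymp\Psi_*(z).$$

By (F2), also $\Psi_*(\lambda_i+\mathrm i\eta_*)\asymp1$. The constants in these two relations do not depend on $K_0$. By (A.21), we can fix $K_0$ so that the left side of the display is below one at the bottom of $\mathcal B$ and above one at the top. It is nondecreasing in $h$, so $\widehat z_i\in\mathcal B$.

The unclipped coefficient in (4.2) is thus within $C\Delta$ of $d(\widehat z_i)$. Using (A.25), we obtain

$$\sum_{i\in\mathcal I}(\widehat d_i-d_i^*)^2\le CR(x)\bigl(1+\Delta^2/s\bigr)$$

outside a negligible event. By (A.26), (A.27) and Cauchy–Schwarz, the left side has $L^q$ norm at most $C_q\eta_\circ\overline\Omega(x)$. Now divide by $\eta_\circ(x)$ and integrate over $J$. Minkowski's inequality, (A.23) and (A.24) give

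$$\Bigl|\mathbf 1_{\mathcal E}\sum_{\lambda_i>0}(\widehat d_i-d_i^*)^2\Bigr|_q\le C_q\int_J\overline\Omega(x)\,dx\le C_q.\tag{A.28}$$

Dividing by $p$ and using (2.1) and (3.1) proves the theorem for $p<n$.

**Step 5: The null space.** Suppose that $p>n$. On $\mathcal E$, the function

$$\Phi(z)\equiv1+z\,\widehat m(z)\bigl(1+\widehat\theta(z)\bigr)$$

extends analytically to $|z|<x_-$. It is bounded and Lipschitz on $|z|\le x_-/2$, uniformly in $n$, and

$$\Phi(0)=1-(c-1)\widehat m(0)\,d_0^*.$$

Its deterministic counterpart $1+zm(1+\theta)$ vanishes identically.

On the part of the circle $|z|=x_-/2$ where $|\operatorname{Im}z|\ge n^{-1/3}$, Proposition 4.1 applies, after conjugation if necessary, with $L\geq n^{1/3}$ and $\Omega\le Cn^{2/3}$. It gives $|\Phi(z)\mathbf 1_{\mathcal E}|_q\le C_qn^{-11/18}$. The remaining arcs have length $O(n^{-1/3})$, and Lipschitz continuity gives the bound $C_qn^{-1/3}$ on them. Averaging over the circle yields $|\Phi(0)\mathbf 1_{\mathcal E}|_q\le C_qn^{-1/2}$.

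Since $(c-1)\widehat m(0)\asymp1$ on $\mathcal E$, the $p-n$ null directions add at most $C_q$ to (A.28). This completes the proof of Theorem 5.1.

**Step 6: The oracles.** By (A.25) at real points, $\sum_{i\in\mathcal I}(d(\lambda_i)-d_i^*)^2\le CR(x)$. For $p<n$, integrating as in (A.28) gives

$$\mathbb E\bigl[\mathbf 1_{\mathcal E}\|S^{or}-S^*\|^{2q}\bigr]\le C_qn^{-q},$$

and likewise for $P^{or}-P^*$. Corollary 5.1 follows from Theorem 5.1, (2.1), Markov's inequality and the Borel–Cantelli lemma. $\square$

### A.4. Proof of Theorem 5.2

The upper bound is Theorem 5.1. For the lower bound, we use the argument behind the van Trees inequality [Gill and Levit (1995)], in directions that depend on the data.

Put a prior on $\Sigma$ by setting $\Sigma^{-1}=I+Z$, where the symmetric matrix $Z$ has density proportional to

$$\{\det Z\,\det(I-Z)\}^{p+3}\qquad\text{on }0\prec Z\prec I.$$

Then $I/2\preceq\Sigma\preceq I$, so $\Sigma\in\mathcal S_\gamma$.

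This is a matrix beta law [Muirhead (1982), Section 3.3]. The eigenvalues of $Z^{-1}$ are distributed as those of $I+G_1^{-1}G_2$, where $G_1$ and $G_2$ are independent standard Wishart matrices with $k=3p+7$ degrees of freedom. The Wishart moment formulas [von Rosen (1988)] are

$$\mathbb EG_2^2=k(k+p+1)I,\qquad\mathbb EG_1^{-2}=\frac{k-1}{(k-p)(k-p-1)(k-p-3)}\,I.$$

They give

$$\mathbb E\operatorname{Tr}(I-Z)^{-2}=\mathbb E\operatorname{Tr}Z^{-2}\le2p+2\,\mathbb E\operatorname{Tr}(G_1^{-2}G_2^2)\le Cp.$$

Given $Y$, the vectors $u_i$ are fixed, and $Z$ has posterior density

$$f(Z)\propto\{\det Z\,\det(I-Z)\}^{p+3}\det(I+Z)^{n/2}e^{-n\operatorname{Tr}(SZ)/2}.$$

Extended by zero, $f$ is twice continuously differentiable with compact support. Let $\partial_i$ denote differentiation in the direction $u_iu_i'$, for each of the $\min(n,p)$ indices with $\lambda_i>0$. Then $\partial_id_i^*=-(d_i^*)^2\le-1/4$.

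Let $\widetilde S$ be any estimator with finite Bayes risk. Integration by parts under the posterior gives

$$\mathbb E\bigl[(d_i^*-u_i'\widetilde Su_i)\,\partial_i\log f\bigr]=-\mathbb E\,\partial_id_i^*\ge1/4.\tag{A.29}$$

Since $\int\partial_i^2f=0$, we also have

$$\mathbb E(\partial_i\log f)^2=-\mathbb E\,\partial_i^2\log f=\mathbb E\Bigl[\frac n2(d_i^*)^2+(p+3)\bigl\{(u_i'Z^{-1}u_i)^2+(u_i'(I-Z)^{-1}u_i)^2\bigr\}\Bigr].$$

The sum of the right side over $i$ is at most $np/2+2(p+3)\mathbb E\operatorname{Tr}Z^{-2}\le Cn^2$. Summing (A.29) and applying Cauchy–Schwarz, we obtain

$$p\,\mathbb E\|\widetilde S-S^*\|^2\ge\mathbb E\sum_{\lambda_i>0}(u_i'\widetilde Su_i-d_i^*)^2\ge\frac{\min(n,p)^2}{Cn^2}\ge\frac1C.$$

The maximum risk is at least the Bayes risk, which proves the claim for $S^*$. For $P^*$, repeat the argument with $\partial_ia_i^*=1$. $\square$
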